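\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\bar{\mathfrak{g}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Singularities of the commutator map over $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

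\begin{abstract}
In characteristic zero and for $n\ge 7$, the fiber of the commutator morphism of $\SL_n$
over $c$ has rational singularities if $\rank(c-\zeta)\ge 2n/3$ for every root of unity $\zeta$.
A bound linear in $n$ is necessary: the conclusion fails for every non-central $c$ with
$\rank(c-1)<n/10$. For every simple group, the commutator morphism is flat with
rational singularities over the regular elements.
\end{abstract}

\maketitle

\section{Introduction}

For an algebraic group $G$ over a field $K$, let $\xi\colon G\times G\to G$ be the morphism
$$\xi(x,y)=xyx^{-1}y^{-1}.$$
Larsen and Lu \cite{LaLu} proved that for $G=\SL_n$ it is flat over the non-central elements.
Flatness governs the number of solutions of $\xi(x,y)=c$ over finite fields.
Over $\Z/p^k\Z$ this role is played by a stronger property, introduced by Aizenbud and Avni \cite{AA}:
a morphism of smooth varieties in characteristic zero is \emph{(FRS)} if it is flat and its fibers
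are reduced with rational singularities. They showed that a product of sufficiently many commutators is (FRS).
Budur \cite{Budur} showed that two commutators suffice for $\SL_n$, and Glazer and Hendel \cite{GH}
that four suffice for every semisimple group.
For a single commutator, \cite{GH} bounds the log canonical thresholds of the fibers from below,
Lu \cite{Lu} counts the points of the regular semisimple fibers, and
flatness of the Lie bracket away from zero is proved in \cite{BSW,LSZ}.
Vernet \cite{Vernet} obtains rational singularities for moment maps of quivers with at least two loops at each vertex,
but a single commutator leads to vertices with one loop.
We know of no earlier result deciding whether its singular non-central fibers have rational singularities.

One would like to replace ``flat'' by ``(FRS)'' in the theorem of Larsen and Lu.
We show that this can be done on a large explicit open set, and that it cannot be done everywhere.
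Let $K$ have characteristic zero. Our main result, Theorem~\ref{main}, says that for $n\ge 7$ the morphism
$\xi$ is (FRS) over every $c\in\SL_n(K)$ such that
\begin{equation}
\label{hyp}
\rank(c-\zeta)\ge 2n/3\quad\text{for every root of unity $\zeta$ of order at most $n$.}
\end{equation}
The excluded set has codimension greater than $n^2/9$.
In the other direction, Theorem~\ref{irrational} says that if $\zeta$ has order $d$ and
$$0<\rank(c-\zeta)\le \frac{n-d}{8d^2+2},$$
then the fiber over $c$ does not have rational singularities, and flatness already fails over $K[t]/(t^3)$.
So for each fixed $\zeta$, the rank bound in (\ref{hyp}) has the right order of growth.
We do not determine the best constant, which for $\zeta=1$ lies between $1/10$ and $2/3$.
The same method shows, for every simple $G$, that $\xi$ is (FRS) over the regular elements (Theorem~\ref{regular}).

As in \cite{LaLu}, we estimate a Frobenius character sum, but the group is now a $p$-adic congruence subgroup,
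whose characters are not classified. We sort them by their \emph{shadows}, a notion taken from
Avni, Klopsch, Onn, and Voll \cite{AKOV}, and estimate the sum one congruence level at a time.
This leaves an inequality for subalgebras of $M_n(\bar\F_p)$.
The passage to geometry is the following criterion \cite[Theorem~3.4]{AA}.
Let $\varphi\colon X\to Y$ be a morphism of smooth varieties over a finitely generated field $k$ of
characteristic zero, and let $P\in X(k)$. Suppose that every finite extension of $k$ embeds in a
non-archimedean local field $F$ for which there is a non-negative, smooth, compactly supported measure on $X(F)$,
not vanishing at $P$, whose pushforward has continuous density. Then $\varphi$ is (FRS) at $P$.

Until \S5, $G$ is a split simple group over $\Z$, of dimension $N$ and rank $\ell$, and $p$ is a prime
which is sufficiently large in terms of $G$. The letter $C$ stands for constants depending only on $N$.
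Let $\g$ be the Lie algebra of $G$ over $\Z_p$, let $\gb=\g/p\g$, and let $\Gamma_j=\exp(p^j\g)$, $j\ge1$,
be the congruence subgroups of $G(\Z_p)$. The Killing form $\langle\ ,\ \rangle$ is perfect on $\g$.
Haar measures have mass one, and square brackets always denote Lie brackets.

\section{General character estimates for congruence subgroups}

Fix $x,y\in G(\Z_p)$, and let $\gamma\in G(\F_p)$ be the reduction of $\xi(x,y)$.
Let $\nu$ be the pushforward under $\xi$ of Haar measure on $x\Gamma_1\times y\Gamma_1$.
It is supported on the set of lifts of $\gamma$, and $c$ will denote any such lift.
In this section we find a condition under which $\nu$ has continuous density.

Let $\theta$ be the character of an irreducible unitary representation $\rho$ of $\Gamma_j$, and let $g\in G(\Z_p)$.
If $g$ fixes $\theta$, there is a unitary operator $T_g$, unique up to a scalar, with
$T_g\rho(h)T_g^{-1}=\rho(ghg^{-1})$. We put $|\tilde\theta(g)|=|\tr T_g|$.
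By Schur's lemma, every operator $M$ satisfies
\begin{equation}
\label{Schur}
\int_{\Gamma_j}\rho(ghg^{-1})\,M\,\rho(h)^{-1}\,dh=\frac{\tr(T_g^{-1}M)}{\theta(1)}\,T_g.
\end{equation}
If $g$ does not fix $\theta$, the integral vanishes, and we put $|\tilde\theta(g)|=0$.

The Fourier series of $\nu$ is $\sum_\theta F_\theta$, where $\theta$ runs over the irreducible characters of $\Gamma_1$ and
$$F_\theta(c)=\theta(1)\int_{x\Gamma_1}\int_{y\Gamma_1}\theta\bigl(\xi(x',y')c^{-1}\bigr)\,dy'\,dx'.$$
We need the following version of the Frobenius formula.

\begin{lem}
\label{Frob}
We have $F_\theta=0$ unless $x$ and $y$ both fix $\theta$, in which case
$|F_\theta(c)|=|\tilde\theta(c)|/\theta(1)$.
\end{lem}

\begin{proof}
For $h\in\Gamma_1$ and $y''=x'y'x'^{-1}$,
\begin{align*}
\xi(hx',y')c^{-1}&=h\cdot y''h^{-1}y''^{-1}\cdot\xi(x',y')c^{-1},\\
\xi(x',hy')c^{-1}&=x'hx'^{-1}\cdot\xi(x',y')c^{-1}\cdot ch^{-1}c^{-1}.
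\end{align*}
Integrating over $h$, we see that $F_\theta(c)=0$ unless $\theta$ is fixed by $xyx^{-1}$ and by $xc^{-1}$.
Modulo $\Gamma_1$ the latter is $x(yxy^{-1})x^{-1}$, so these two elements generate the same group as $x$ and $y$ modulo $\Gamma_1$.

Suppose $x$ and $y$ fix $\theta$. Normalize $T_{hx}=\rho(h)T_x$, $T_{hy}=\rho(h)T_y$, and
$T_{h\xi(x,y)}=\rho(h)\xi(T_x,T_y)$. Then $\rho(\xi(x',y')c^{-1})=\xi(T_{x'},T_{y'})T_c^{-1}$.
The average of $T_{x'}T_{y'}T_{x'}^{-1}$ over $x'$ is the scalar $\tr(T_{y'})/\theta(1)$, and the average of
$\tr(T_{y'})T_{y'}^{-1}$ over $y'$ is the scalar $1/\theta(1)$. Hence $F_\theta(c)=\tr(T_c^{-1})/\theta(1)$.
\end{proof}

Let $\cZ=\g\otimes(\Q_p/\Z_p)$. We identify its $p$-torsion with $\gb$, and note that $\Gamma_1$ acts trivially on it.
For $z\in\cZ$ and $h\in\Gamma_j$, let
$$\omega_{j,z}(h)=\exp\bigl(2\pi i\langle z,p^{-j}\log h\rangle\bigr).$$
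The groups $\Gamma_j$ are uniform, so the orbit method applies to them \cite{Howe,BS}: the map
$$\Omega\mapsto|\Omega|^{-1/2}\sum_{z\in\Omega}\omega_{j,z}$$
is a bijection from $\Gamma_j$-orbits in $\cZ$ to irreducible characters of $\Gamma_j$.
We write $\theta_{j,z}$ for the character attached to the orbit of $z$. Its degree is $|\Gamma_jz|^{1/2}$.

Let $L(z)=\{X\in\g\mid [z,X]=0\}$. The \emph{shadow} of $z$ is the image $\fk(z)$ of $L(z)$ in $\gb$.
It is a Lie subalgebra, it depends only on the $\Gamma_1$-orbit of $z$, and $\fk(z)\subset\fk(pz)$.
Let $r(z)$ be its codimension. By the theory of elementary divisors, $L(z)$ has index $p^{r(z)}$ in $L(pz)$.
The stabilizer of $z$ in $\Gamma_1$ is $\exp(p\g\cap L(z))$, so
\begin{equation}
\label{orbit}
|\Gamma_1z|=|\g/L(pz)|=p^{r(pz)+r(p^2z)+\cdots}.
\end{equation}

\begin{lem}
\label{count}
Let $z_1\in\cZ$, let $U$ be a subspace of $\gb$, and let $r,s$ be integers. At most $Cp^s$ elements $z\in z_1+U$ satisfy
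$$r(z)=r\quad\text{and}\quad\dim\bigl(U\cap[\fk(z),\fk(z)]^\perp\bigr)\le s.$$
\end{lem}

\begin{proof}
Put $L=L(pz_1)$. For $z=z_1+\delta$ with $\delta\in U$, define
$$B_\delta\colon L/pL\to\gb,\qquad B_\delta(X)=[z,X]=[z_1,X]+[\delta,X].$$
This is an affine-linear family of maps between spaces of dimension $N$.
The kernel of $B_\delta$ is $L(z)/pL$, so its rank is $r(z)$.
For $Y\in L(z)$ we have $\langle[z,X],Y\rangle=-\langle[z,Y],X\rangle=0$.
Thus the image of $B_\delta$ lies in $\fk(z)^\perp$, and equals it by dimension.

Consider the subscheme of $U$ on which $B_\delta$ has rank at most $r$.
At a point of rank $r$, its tangent space consists of those $\eta\in U$ for which $X\mapsto[\eta,X]$
sends the kernel of $B_\delta$ into the image. This says $[\eta,\fk(z)]\subset\fk(z)^\perp$, that is, $\eta\perp[\fk(z),\fk(z)]$.
The points being counted therefore lie on components of dimension at most $s$.
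By B\'ezout's inequality the total degree of these components is bounded in terms of $N$,
so they have at most $Cp^s$ rational points.
\end{proof}

Let $\cZ_0$ be the set of $z\in\cZ$ whose $\Gamma_1$-orbit is fixed by $x$ and $y$.
It is stable under multiplication by $p$. For $z\in\cZ_0$, the shadow $\fk=\fk(z)$ is $\gamma$-stable, and we define
$$a(z)=\dim\fk/\bigl([\fk,\fk]+(\gamma-1)\fk\bigr),\qquad
f(z)=\dim\bigl(\gb^\gamma\cap[\fk,\fk]^\perp\bigr).$$

\begin{lem}
\label{coset}
If $z_1,z_2\in\cZ_0$ and $pz_1=pz_2=z'$, then $\delta=z_2-z_1$ is orthogonal to $(\gamma-1)\fk(z')$.
\end{lem}

\begin{proof}
Choose lifts $c_1,c_2$ of $\gamma$ such that $c_i$ fixes $z_i$. Then $c_1^{-1}c_2=\exp(pY)$ fixes $z'$,
so $\eta=[Y,z']$ is killed by $p$. It is orthogonal to $\fk(z')$, since
$\langle\eta,X\rangle=\langle Y,[z',X]\rangle$.
As $p^{i-1}/i!\in p\Z_p$ for $i\ge2$, the exponential series gives $c_1^{-1}c_2z_1=z_1+\eta$. Therefore
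$$z_1+\delta=c_2(z_1+\delta)=z_1+\gamma\eta+\gamma\delta.$$
So $(1-\gamma)\delta$ is orthogonal to the $\gamma$-stable space $\fk(z')$, which is equivalent to the assertion.
\end{proof}

For $\theta=\theta_{j,z}$, we set
\begin{equation}
\label{mu}
\mu_j(z)=\frac{|\tilde\theta(c)|^2}{\theta(1)^2}=\frac1{\theta(1)}\int_{\Gamma_j}\theta(\xi(c,h))\,dh,
\end{equation}
where the second equality comes from (\ref{Schur}).

\begin{lem}
\label{step}
If $\delta\in\gb^\gamma$, then $\mu_j(z+\delta)=\mu_j(z)$. If $S\subset\cZ$ is finite and $\Gamma_1$-stable, then
$$\sum_{pz\in S}\mu_j(z)\le|\gb^\gamma|\sum_{z\in S}\mu_{j+1}(z).$$
\end{lem}

\begin{proof}
Identify $\Gamma_j/\Gamma_{j+1}$ with $\gb$. Then $h\mapsto\xi(c,h)$ induces $\gamma-1$.
For $\delta\in\gb^\gamma$, the linear character $\omega_{j,\delta}$ is therefore trivial on every $\xi(c,h)$.
As $\theta_{j,z+\delta}=\theta_{j,z}\omega_{j,\delta}$, the first assertion follows from (\ref{mu}).

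Let $\Theta=\{\theta_{j+1,z}\mid z\in S\}$. The function $\sum_{pz\in S}\omega_{j,z}$ on $\Gamma_j$ vanishes outside $\Gamma_{j+1}$,
and on $\Gamma_{j+1}$ it equals $p^N\sum_{\theta\in\Theta}\theta(1)\theta$. By (\ref{mu}),
$$\sum_{pz\in S}\mu_j(z)=\sum_{g}\sum_{\theta\in\Theta}\theta(1)\int_{\Gamma_{j+1}}\theta(\xi(c,hg))\,dh,$$
where $g$ runs over representatives of the $|\gb^\gamma|$ classes in $\Gamma_j/\Gamma_{j+1}$ with $\xi(c,g)\in\Gamma_{j+1}$.
Now $\xi(c,hg)=chc^{-1}\cdot\xi(c,g)\cdot h^{-1}$. By (\ref{Schur}), the term indexed by $(g,\theta)$ is zero if $c$ does not fix $\theta$,
and otherwise it is $\tr(T_c)\tr(T_c^{-1}\rho(\xi(c,g)))$.
Since $c^{-1}\xi(c,g)=gc^{-1}g^{-1}$, its absolute value is $|\tilde\theta(c)|\,|\tilde\theta(gcg^{-1})|$.
Conjugation by $g$ permutes $\Theta$, so by Cauchy--Schwarz the sum over $\theta$ has absolute value at most
$\sum_{\theta\in\Theta}|\tilde\theta(c)|^2=\sum_{z\in S}\mu_{j+1}(z)$.
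\end{proof}

\begin{prop}
\label{criterion}
If every non-zero $z\in\cZ_0$ satisfies
\begin{equation}
\label{key}
a(z)+f(z)<r(z),
\end{equation}
then $\nu$ has continuous density.
\end{prop}

\begin{proof}
If $z\in\cZ_0$ has order $p^k$, we define its \emph{type} to be the sequence of triples
$(r(p^iz),a(p^iz),f(p^iz))$, $0\le i<k$. The set $\cZ_\tau$ of elements of type $\tau$ is finite and $\Gamma_1$-stable.
If $(r,a,f)$ is the first triple of $\tau$, and $\tau'$ is obtained by deleting it, then $p\cZ_\tau\subset\cZ_{\tau'}$.

By Lemma~\ref{coset}, the elements of $\cZ_\tau$ above a given $z'$ lie in a single coset of
$U=((\gamma-1)\fk(z'))^\perp$. For each of them $\fk(z)\subset\fk(z')$, so
$\dim (U\cap[\fk(z),\fk(z)]^\perp)\le r+a$. Lemma~\ref{count} gives
$$|\cZ_\tau|\le Cp^{r+a}|\cZ_{\tau'}|.$$
Applied with $U=\gb^\gamma$, the same lemma shows that $\cZ_\tau$ meets each coset of $\gb^\gamma$ in at most $Cp^f$ points.
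By the two parts of Lemma~\ref{step},
$$\sum_{z\in\cZ_\tau}\mu_j(z)\le\frac{Cp^f}{|\gb^\gamma|}\sum_{pz\in\cZ_{\tau'}}\mu_j(z)
\le Cp^f\sum_{z\in\cZ_{\tau'}}\mu_{j+1}(z).$$
Let $r_\tau,a_\tau,f_\tau$ be the sums of the three coordinates over the $k$ triples of $\tau$.
Iterating, and using $\mu_j(0)=1$, we obtain
$$|\cZ_\tau|\le C^kp^{r_\tau+a_\tau},\qquad\sum_{z\in\cZ_\tau}\mu_1(z)\le C^kp^{f_\tau}.$$

By (\ref{orbit}), $|\Gamma_1z|\ge p^{r_\tau-N}$ for $z\in\cZ_\tau$.
Lemma~\ref{Frob}, Cauchy--Schwarz, and (\ref{key}) now show that the characters coming from $\cZ_\tau$ contribute at most
$$\sum_{z\in\cZ_\tau}\frac{\mu_1(z)^{1/2}}{|\Gamma_1z|}\le p^NC^kp^{(a_\tau+f_\tau-r_\tau)/2}\le p^N(Cp^{-1/2})^k$$
to $\sum_\theta|F_\theta(c)|$. This bound does not depend on $c$, and $F_\theta=0$ for characters which do not come from $\cZ_0$.
There are at most $(N+1)^{3k}$ types of length $k$. As $p$ is large, the Fourier series of $\nu$, grouped by types,
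converges uniformly. Its sum is continuous and is the density of $\nu$.
\end{proof}

\section{Matrix algebras}

Here we collect two bounds for $a(A)=\dim A/[A,A]$, where $A$ is an associative algebra of matrices
over an algebraically closed field $F$. The first inequality below is the analogue for algebras of
Patterson's bound \cite{Patterson} for the number of generators of a linear $p$-group.

\begin{lem}
\label{nilpotent}
If $J$ is a nilpotent subalgebra of $M_m(F)$, then
$$a(J)\le\frac{m^2}4,\qquad a(J)+\dim J\le\binom m2+\frac{m(m+1)}6.$$
\end{lem}

\begin{proof}
Make $J$ strictly upper triangular, conjugate it by a generic one-parameter group of diagonal matrices,
and pass to the limit in the Grassmannian. This preserves $\dim J$ and does not decrease $a(J)$.
So we may assume that $J$ is spanned by the matrix units $E_{ij}$ with $i\prec j$, for a partial order $\prec$.
Then $a(J)$ is the number of pairs for which $j$ covers $i$.

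Choose an antichain of maximal size $w$. Every other element lies above or below some member of it, and not both.
Assign a covering pair $i\prec j$ to $j$ if $j$ lies above the antichain. Otherwise $i$ lies below it, and we assign the pair to $i$.
The upper covers of an element form an antichain, as do its lower covers, so no element receives more than $w$ pairs.
Hence $a(J)\le w(m-w)\le m^2/4$. Also $\dim J\le\binom m2-\binom w2$, so
$$a(J)+\dim J-\binom m2\le\frac{w(2m+1-3w)}2\le\frac{m(m+1)}6+\frac1{24}.$$
The left side is an integer, so the term $1/24$ can be dropped.
\end{proof}

Now let $A$ be a unital subalgebra of $M_n(F)$, and let
$$0=V_0\subset V_1\subset\cdots\subset V_l=V=F^n$$
be a composition series of $A$-modules. Let $m_1,m_2,\ldots$ be the multiplicities of the distinct simple modules, so $\sum m_j=l$.
Let $\fp$ be the algebra of all matrices preserving the flag, and put $\epsilon=\dim\fp-\dim A$.

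\begin{lem}
\label{algebra}
We have
\begin{align}
a(A)&\le\sum_j\bigl(1+\lfloor m_j^2/4\rfloor\bigr)\le1+\lfloor l^2/4\rfloor,\label{ab}\\
a(A)-\epsilon&\le\sum_j\Bigl\lfloor1+\frac{(m_j-2)(m_j-3)}6\Bigr\rfloor.\label{deficit}
\end{align}
\end{lem}

\begin{proof}
Write $1$ as a sum of orthogonal primitive idempotents of $A$, and choose one of them, $\pi_j$, for each simple module.
Each of the others is conjugate to some $\pi_j$, and $\pi A\pi'\subset[A,A]$ whenever $\pi$ and $\pi'$ are orthogonal.
So $A/[A,A]$ is spanned by the images of the algebras $\pi_jA\pi_j=F\pi_j\oplus J_j$.
Here $J_j$ is a nilpotent algebra of operators on $\pi_jV$, which has dimension $m_j$. Thus
$a(A)\le\sum_j(1+a(J_j))$. This gives (\ref{ab}), as $1+\lfloor m^2/4\rfloor$ is superadditive for $m\ge1$.

The spaces $\pi_jV_i$ form a complete flag in $\pi_jV$, so $\dim\pi_j\fp\pi_j=\binom{m_j+1}2$.
Since $\fp/A$ maps onto $\bigoplus_j\pi_j\fp\pi_j/\pi_jA\pi_j$,
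$$a(A)-\epsilon\le\sum_j\Bigl(2+a(J_j)+\dim J_j-\binom{m_j+1}2\Bigr),$$
and (\ref{deficit}) follows from Lemma~\ref{nilpotent}.
\end{proof}

\section{Shadow estimates}

\begin{prop}
\label{inequality}
Let $n\ge7$, let $A$ be a proper unital subalgebra of $M_n(F)$, and let $\gamma$ be the commutator of two invertible elements of $A$.
Let $\cN=[A,A]^\perp$, for the trace form on $M_n(F)$. If $\gamma$ satisfies (\ref{hyp}), then
$$\dim[\gamma,\cN]\ge2a(A)-1.$$
\end{prop}

\begin{proof}
We keep the notation of \S3, and write $a=a(A)$ and $R=\dim[\gamma,\cN]$. By Burnside's theorem, $l\ge2$.
Let $e_i=\dim V_i/V_{i-1}$, and let $\Delta=\sum_{i<i'}e_ie_{i'}$ be the dimension of the radical of $\fp$.
A matrix in $\fp$ which acts as a scalar on each $V_i/V_{i-1}$ lies in $\cN$.

Suppose first that some eigenvalue $\zeta$ of $\gamma$ has an eigenspace of dimension greater than $n/3$.
Then $\zeta$ is not a root of unity of order at most $n$. Let $\alpha_i$ be its algebraic multiplicity on $V_i/V_{i-1}$,
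and let $\alpha=\sum\alpha_i$. As $\gamma$ has determinant $1$ on each factor, $e_i-\alpha_i\ge1$.
Counting the non-zero eigenvalues of $[\gamma,\,\cdot\,]$ on the radical of $\fp$, we get
$$R\ge\sum_{i\ne i'}\alpha_i(e_{i'}-\alpha_{i'})\ge\alpha(l-1).$$
We have $\alpha\ge3$, so (\ref{ab}) settles the cases $l\le4$. Let $l\ge5$.
If all factors are isomorphic, then $\alpha\ge l$, and $R\ge l(l-1)\ge l^2/2+1\ge2a-1$.
If not, (\ref{ab}) and superadditivity give $a\le2+(1+(l-1)^2)/4$. As $l\le n-\alpha<2\alpha$,
$$R\ge\frac{l^2-1}2\ge\frac{(l-1)^2+7}2\ge2a-1.$$

From now on, all eigenspaces of $\gamma$ have dimension at most $b=\lfloor n/3\rfloor$.
Every subquotient of the $F[\gamma]$-module $V$, and the dual of every subquotient, is then generated by $b$ elements.
So for any two subquotients,
\begin{equation}
\label{hom}
\dim\Hom_\gamma(W,W')\le b\min(\dim W,\dim W').
\end{equation}
Choose $i$ with $e=e_i$ maximal, and put $u=n-e\ge l-1$.
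The elements of $\fp$ which are scalar on every factor and zero on $V_i/V_{i-1}$ form a subspace of $\cN$ of dimension $\Delta+l-1$.
They map $V_i$ into $V_{i-1}$. Those which commute with $\gamma$ form a space of dimension at most
$$\dim\Hom_\gamma(V_i,V_{i-1})+\dim\Hom_\gamma(V/V_i,V)\le bu.$$
Hence
\begin{equation}
\label{R}
R\ge\Delta+l-1-bu.
\end{equation}

Suppose $e>b$. Since $\Delta\ge eu+\binom{l-1}2$, we have $R\ge(e-b)u+\binom l2$.
For $l\ge3$ this is at least $(l^2+l-2)/2\ge1+2\lfloor l^2/4\rfloor$.
For $l=2$ it is at least $3$, because $(e-b)+u=n-b\ge3$. In both cases (\ref{ab}) gives $R\ge2a-1$.

Suppose finally that $e\le b$. Then $\Delta=(n^2-\sum e_i^2)/2\ge nu/2$, and since $n\ge 7$, (\ref{R}) gives
$$R\ge l-1+nu/6>2l-2.$$
If all $m_j\le3$, then $a\le l$ by (\ref{ab}), and we are done. So assume $m_1\ge4$.
The first term on the right of (\ref{deficit}) is at most $1+n(m_1-3)/6$, and the $j$th is at most $nm_j/6$. Thus
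$$a-\epsilon\le1+\frac{n(l-3)}6.$$
On the other hand, summing the inequalities $(e_i-1)(n/3-e_i)\ge0$ gives
$$\Delta\ge\frac{n^2}3+\frac{n(l-3)}6.$$
Now $\dim\cN=\Delta+\epsilon+a$, and by (\ref{hom}) the centralizer of $\gamma$ has dimension at most $n^2/3$. Therefore
$R\ge\Delta+\epsilon+a-n^2/3\ge2a-1$.
\end{proof}

\begin{thm}
\label{arith}
Let $x,y\in G(\Z_p)$, and let $\gamma$ be the reduction of $\xi(x,y)$. Suppose that either
\begin{enumerate}
\item $G=\SL_n$ with $n\ge7$, and $\gamma$ satisfies (\ref{hyp}) over $\bar\F_p$, or
\item $\dim\gb^\gamma=\ell$.
\end{enumerate}
Then the pushforward under $\xi$ of Haar measure on $x\Gamma_1\times y\Gamma_1$ has continuous density.
\end{thm}

\begin{proof}
By Proposition~\ref{criterion}, we need only check (\ref{key}) for $0\ne z\in\cZ_0$.
Let $z_0\in\gb$ be the last non-zero term of the sequence $z,pz,p^2z,\ldots$. It is fixed by $x$ and $y$, and
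$\fk(z)$ is contained in its centralizer. In particular $\fk(z)\ne\gb$.

In case (1), lift $z$ to a traceless matrix $\hat z$ over $\Q_p$. The set
$$\{X\in M_n(\Z_p)\mid[\hat z,X]\in M_n(\Z_p)\}=\Z_p\oplus L(z)$$
is an associative ring, so $A=\F_p\oplus\fk(z)$ is a proper subalgebra of $M_n(\F_p)$.
Some element of $x\Gamma_1$ fixes $z$ and so belongs to this ring. Thus $A$ contains the reduction of $x$, and likewise that of $y$.
We have $a(z)\le a(A)-1$ and $\dim\cN=r(z)+a(A)$. As $\cN=\F_p\oplus[\fk(z),\fk(z)]^\perp$,
$$f(z)=r(z)+a(A)-1-\dim[\gamma,\cN].$$
Proposition~\ref{inequality}, applied over $\bar\F_p$, now gives (\ref{key}).

In case (2), $f(z)\le\ell$ and $a(z)\le\dim\fk(z)^\gamma\le\ell$.
If $\ell=1$, the stabilizer of $z_0$ is abelian, which forces $\gamma=1$; so there is no such $z$.
Let $\ell\ge2$. In characteristic zero, and hence for large $p$, every non-zero adjoint orbit has dimension at least $2h^\vee-2$,
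where $h^\vee\ge\ell+1$ is the dual Coxeter number \cite{CM,Wang}.
The orbits of dimension $2\ell$ are those of a scalar plus a rank one matrix in type $A$, and the minimal nilpotent orbit in type $C$.
The corresponding centralizers have abelianization of dimension at most $1$.
So either $r(z)>2\ell$, or $r(z)=2\ell$, $\fk(z)$ is the whole centralizer of $z_0$, and $a(z)\le1<\ell$.
Either way, (\ref{key}) holds.
\end{proof}

\section{Geometric consequences}

In this section $K$ is any field of characteristic zero.

\begin{thm}
\label{main}
Let $n\ge7$, and let $c\in\SL_n(K)$ satisfy (\ref{hyp}) over $\bar K$. Then $\xi\colon\SL_n\times\SL_n\to\SL_n$ is (FRS)
at every point above $c$. In particular, the scheme $\xi^{-1}(c)$ is a normal local complete intersection with rational singularities.
\end{thm}

\begin{thm}
\label{regular}
For every simple algebraic group $G$ over $K$, the morphism $\xi\colon G\times G\to G$ is (FRS) over the regular elements of $G$.
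\end{thm}

\begin{proof}[Proof of both theorems]
We may take $K$ algebraically closed, so that $G$ comes from a split group over $\Z$.
Let $\xi(x,y)=c$. Choose a finitely generated subfield $k$ over which $x$ and $y$ are defined,
containing, in the first case, the roots of unity of order at most $n$.
The hypothesis on $c$ is guaranteed by the non-vanishing of finitely many minors, of the matrices $c-\zeta$ in the first case
and of $\Ad(c)-1$ in the second.

Let $k'$ be a finite extension of $k$. By a theorem of Cassels \cite{Cassels}, there are infinitely many $p$
for which $k'$ embeds in $\Q_p$ in such a way that the members of a given finite subset of $k'^\times$ become units.
We apply this to the chosen minors and the non-zero coordinates of $x$ and $y$, taking $p$ large.
Then $x,y\in G(\Z_p)$, and the reduction of $c$ satisfies the corresponding hypothesis of Theorem~\ref{arith}.
Here we use that every root of unity of order at most $n$ in $\bar\F_p$ is the reduction of one in $k$.
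Haar measure on $x\Gamma_1\times y\Gamma_1$ thus meets the criterion of Aizenbud and Avni recalled in \S1,
and $\xi$ is (FRS) at $(x,y)$.
\end{proof}

The theorem of \cite{LaLu} and the point count behind it are the case $k=1$ of the next statement,
which we obtain for all $k$ on a smaller open set.

\begin{cor}
Let $n\ge7$, and let $U$ be the open subscheme of $\SL_n$ over $\Z$ defined by (\ref{hyp}).
\begin{enumerate}
\item For every $k\ge1$, the commutator morphism of the algebraic $K$-group $\SL_n(K[t]/(t^k))$ is flat over
the elements whose reduction lies in $U$.
\item There is a constant $C_n$ such that for all primes $p$, all $k\ge1$, and all $c\in U(\Z/p^k\Z)$,
$$|\{(x,y)\in\SL_n(\Z/p^k\Z)^2\mid\xi(x,y)=c\}|\le C_n\,p^{k(n^2-1)}.$$
\end{enumerate}
\end{cor}

\begin{proof}
Over $\Q$, the morphism $\xi^{-1}(U)\to U$ is a dominant (FRS) morphism of smooth, geometrically irreducible varieties.
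Such a morphism induces flat morphisms of all jet schemes \cite[Corollary~3.12]{GH}.
If its relative dimension is $D$, the fibers of a model over $\Z$ have $O(p^{kD})$ points in $\Z/p^k\Z$,
uniformly in $p$, $k$, and the fiber \cite[Theorem~A]{CGH}.
\end{proof}

\section{Some fibers near the center}

Finally, we show that a hypothesis like (\ref{hyp}) is needed. The construction is in the spirit of those by which
Larsen and Lubotzky \cite{LL} find many conjugacy classes in $p$-adic groups, and
Sethuraman and \v Sivic \cite{SS} find extra components in jet schemes of commuting varieties.

\begin{thm}
\label{irrational}
Let $K$ be algebraically closed of characteristic zero, and let $\zeta\in K$ be a root of unity of order $d$.
Let $c\in\SL_n(K)$ and $r=\rank(c-\zeta)$. If $r\ge1$ and $n\ge(8d^2+2)r+d$, then
$$\dim\{(x,y)\in\SL_n(K[t]/(t^3))^2\mid\xi(x,y)=c\}\ge3(n^2-1)+2dr.$$
Consequently the fiber $\xi^{-1}(c)$ in $\SL_n\times\SL_n$ does not have rational singularities.
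\end{thm}

\begin{proof}
Let $\Lambda=K[t]/(t^3)$. All dimensions are over $K$. Put $m_1=4dr$, $m_2=4dr+1$, and $m=m_1+m_2$.
At least $n-2r\ge dm$ Jordan blocks of $c$ have size one and eigenvalue $\zeta$. So we can write
$$K^n=W_0\oplus W_1\oplus W_2,\qquad W_i=K^d\otimes K^{m_i}\quad(i=1,2),$$
with $c=c_0\oplus\zeta\oplus\zeta$ and $\det c_0=1$. Let $n_0=\dim W_0=n-dm$.
We describe a subspace of $M_n(\Lambda)$ by listing the power of $t$ required to divide each block:
$$\cA\colon\begin{pmatrix}0&2&1\\0&0&0\\1&1&0\end{pmatrix},\qquad
\cB\colon\begin{pmatrix}0&2&1\\0&1&0\\1&2&1\end{pmatrix},\qquad
\cB'\colon\begin{pmatrix}0&2&1\\0&2&1\\1&3&2\end{pmatrix}.$$
Then $\cA$ is a ring, $\cB$ is an ideal of $\cA$, and $\cB^2\subset\cB'\subset\cB$. Moreover,
$$\cB/\cB'=M_d(K)\otimes E,\qquad\cA/\cB=M_d(K)\otimes E',$$
with $\dim E=m^2$ and $\dim E'=m^2-m_1m_2$. The group $H$ of invertible elements of $1+\cB$ has dimension
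$3n^2-2n_0dm-d^2m^2$.

Choose generators $P,Q$ of the algebra $M_d(K)$ with $P^d=Q^d=1$ and $\xi(P,Q)=\zeta$.
Let $x_*=1\oplus(P\otimes1)$ and $y_*=1\oplus(Q\otimes1)$. They generate a finite group which normalizes $H$ and meets it trivially.
The map $1+X\mapsto(\tr\otimes1)(X\bmod\cB')$ is a surjective homomorphism $H\to E$, invariant under this finite group.
It therefore extends to a homomorphism $\sigma\colon\langle x_*,y_*\rangle H\to E$ with $\sigma(x_*)=\sigma(y_*)=0$.
So $\xi$ maps $x_*H\times y_*H$ into
$$Y=\xi(x_*,y_*)H\cap\ker\sigma\cap\SL_n(\Lambda).$$
This is a coset of a group of dimension $\dim H-m^2-3$, because $\ker\sigma$ contains $\GL(W_0\otimes\Lambda)$.

Let $\Phi$ be the fiber of $\xi$ over $c$ in $\GL_n(\Lambda)^2$. Call $v\in H$ \emph{good} if, modulo $t$,
its $(0,0)$-block does not have eigenvalue $1$ and its $(1,2)$-block maps $W_2$ onto $W_1$.
Let $\Phi^\circ$ be the open subset of $\Phi\cap(x_*H\times y_*H)$ on which $x^d$ is good.
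By Shoda's theorem \cite{Shoda}, $c_0=\xi(x_0,y_0)$ for some $x_0,y_0\in\GL(W_0)$,
and after scaling $x_0$ we may assume that $x_0^d$ does not have eigenvalue $1$.
If $\eta\colon K^{m_2}\to K^{m_1}$ is surjective, then $\Phi^\circ$ contains the pair
$$x_0\oplus(P\otimes(1+\eta)),\qquad y_0\oplus(Q\otimes1).$$
Hence
\begin{equation}
\label{Krull}
\dim\Phi^\circ\ge2\dim H-\dim Y=3n^2+3-2n_0dm-(d^2-1)m^2.
\end{equation}

We claim that if $h\in\GL_n(\Lambda)$ conjugates one point of $\Phi^\circ$ to another, then $h$ lies in the inverse image
$\cA_1\subset\cA$ of $1\otimes E'$. To see this, let $v$ be good, and let $\pi$ be the Fitting projection onto the summand on which $v-1$ is invertible.
It is a polynomial in $v-1$ without constant term, so it lies in $\cB$.
Modulo $t$, it differs from the projection $\pi_0$ onto $W_0$ only in the $(1,0)$-block.
So $s=\pi_0\pi+(1-\pi_0)(1-\pi)$ lies in $H$, it conjugates $\pi$ to $\pi_0$, and $svs^{-1}$ is again good.
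Now $h$ conjugates one good element to another. After multiplying $h$ on both sides by elements of $H$,
we may thus assume that both have Fitting projection $\pi_0$. Then $h$ commutes with $\pi_0$.
Modulo $t$ it also preserves $W_1$, which is the image of $W_1\oplus W_2$ under $v-1$ for either good element $v$.
This shows that the original $h$ lies in $\cA$. Its image in $\cA/\cB$ commutes with $P\otimes1$ and $Q\otimes1$, which proves the claim.

Let $\mathcal C$ be the centralizer of $c$ in $M_n(\Lambda)$. For $i=1,2$, its $(0,i)$- and $(i,0)$-blocks consist of
the maps from $W_i$ to the kernel of $c_0-\zeta$ and from the cokernel of $c_0-\zeta$ to $W_i$.
This kernel and cokernel have dimension $n_0-r$. Therefore $\mathcal C\cap\cA_1$ has codimension
\begin{equation}
\label{gain}
2(n_0-r)dm+(d^2-1)m^2+m_1m_2
\end{equation}
in $\mathcal C$. By the claim, the fibers of the conjugation map $\mathcal C^\times\times\Phi^\circ\to\Phi$
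have dimension at most $\dim(\mathcal C\cap\cA_1)$. Adding (\ref{Krull}) and (\ref{gain}), we find
$$\dim\Phi\ge3n^2+3+m_1m_2-2drm=3n^2+3+2dr.$$
Every element of $\GL_n(\Lambda)$ is an element of $\SL_n(\Lambda)$ times one of $\Lambda^\times$,
so passing to $\SL_n$ lowers the dimension by at most $6$. This is the asserted bound.

By \cite{LaLu}, $\xi^{-1}(c)$ is a local complete intersection of dimension $n^2-1$.
Musta\c t\u a \cite{Mustata} proved that the jet schemes of an irreducible local complete intersection with rational singularities
are irreducible. So if $\xi^{-1}(c)$ had rational singularities, its variety of $\Lambda$-points would have dimension $3(n^2-1)$,
which we have just seen is false.
\end{proof}

Taking $\zeta=1$, we obtain

\begin{cor}
If $c\in\SL_n(K)$ and $0<\rank(c-1)<n/10$, then $\xi^{-1}(c)$ does not have rational singularities,
and the commutator morphism of $\SL_n(K[t]/(t^3))$ is not flat over $c$.
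\end{cor}

\begin{thebibliography}{99}

\bibitem{AA} A.~Aizenbud and N.~Avni, Representation growth and rational singularities of the moduli space of local systems,
\emph{Invent. Math.} \textbf{204} (2016), 245--316.

\bibitem{AKOV} N.~Avni, B.~Klopsch, U.~Onn, and C.~Voll, Similarity classes of integral $p$-adic matrices and
representation zeta functions of groups of type $A_2$, \emph{Proc. Lond. Math. Soc.} \textbf{112} (2016), 267--350.

\bibitem{BS} M.~Boyarchenko and M.~Sabitova, The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem,
\emph{Israel J. Math.} \textbf{165} (2008), 67--91.

\bibitem{BSW} T.~Browning, W.~Sawin, and V.~Y.~Wang, Pairs of commuting integer matrices, preprint, 2024.

\bibitem{Budur} N.~Budur, Rational singularities, quiver moment maps, and representations of surface groups, arXiv:1809.05180.

\bibitem{Cassels} J.~W.~S.~Cassels, An embedding theorem for fields, \emph{Bull. Austral. Math. Soc.} \textbf{14} (1976), 193--198.

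\bibitem{CGH} R.~Cluckers, I.~Glazer, and Y.~I.~Hendel, A number theoretic characterization of $E$-smooth and (FRS) morphisms:
estimates on the number of $\Z/p^k\Z$-points, arXiv:2103.00282.

\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{GH} I.~Glazer and Y.~I.~Hendel, On singularity properties of word maps and applications to probabilistic Waring type problems,
arXiv:1912.12556.

\bibitem{Howe} R.~E.~Howe, Kirillov theory for compact $p$-adic groups, \emph{Pacific J. Math.} \textbf{73} (1977), 365--381.

\bibitem{LaLu} M.~Larsen and Z.~Lu, Flatness of the commutator map over $\SL_n$, arXiv:1807.07300.

\bibitem{LL} M.~Larsen and A.~Lubotzky, Representation growth of linear groups, \emph{J. Eur. Math. Soc.} \textbf{10} (2008), 351--390.

\bibitem{Lu} Z.~Lu, On commutator fibers over regular semisimple and central elements of $\SL_n$, arXiv:1911.05995.

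\bibitem{LSZ} C.~Luo, X.~Song, and Y.~Zeng, Commuting pairs in lattices of reductive Lie algebras, arXiv:2611.17568.

\bibitem{Mustata} M.~Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities,
\emph{Invent. Math.} \textbf{145} (2001), 397--424.

\bibitem{Patterson} A.~R.~Patterson, The minimal number of generators for $p$-subgroups of $\GL(n,p)$,
\emph{J. Algebra} \textbf{32} (1974), 132--140.

\bibitem{SS} B.~A.~Sethuraman and K.~\v Sivic, Jet schemes of the commuting matrix pairs scheme, arXiv:0902.3467.

\bibitem{Shoda} K.~Shoda, Einige S\"atze \"uber Matrizen, \emph{Japan. J. Math.} \textbf{13} (1936), 361--365.

\bibitem{Vernet} T.~Vernet, Rational singularities for moment maps of totally negative quivers, arXiv:2209.14791.

\bibitem{Wang} W.~Wang, Dimension of a minimal nilpotent orbit, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 935--936.

\end{thebibliography}
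\end{document}
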